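\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Focusing mKdV equation: Stability of two-phase and finite-gap solutions at and below the critical regularity}
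\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ling and Sun established the orbital stability of two-phase solutions of the focusing mKdV equation under subharmonic perturbations that are small in $H^2$. We lower this requirement by three derivatives. The solutions satisfy a Lipschitz stability estimate, uniformly in time, in the $L^2$ distance between the unit tangents $\exp(2\ii\int u)$ of the associated plane curves. This distance is controlled by the $H^{-1}$ norm, and no bound on the mass or energy of the perturbation is needed. We also find the exact Sobolev threshold: orbital stability holds in the scaling-critical space $H^{-1/2}$ and fails in $H^s$ for every $s<-1/2$. Both results extend to periodic finite-gap solutions of any genus under a condition on their double points.
\end{abstract}

\maketitle

\section{Introduction}

This work concerns the stability of periodic solutions of the focusing modified Korteweg--de Vries equation
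\begin{equation}\label{eq:mKdV}\tag{mKdV}
u_t+u_{xxx}+6u^2u_x=0,\qquad u(x,t)\in\R,
\end{equation}
under rough perturbations. The spatial half of its Lax pair is
\begin{equation}\label{eq:Lax}
\Phi_x=\bU\Phi,\qquad \bU=\kappa\sigma_3+uJ,\qquad \kappa=-\ii\lambda,
\end{equation}
where
\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
J=\sigma_3\sigma_1=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
On functions of period $\ell$ the flow conserves $\int u$ and
\begin{equation}\label{eq:H}
\int u^2,\qquad \int (u_x^2-u^4),\qquad \int (u_{xx}^2-10u^2u_x^2+2u^6).
\end{equation}
Integrals and norms are taken over one period unless stated otherwise. A \emph{solution} always means a smooth, real, $\ell$-periodic solution; such solutions are global. The scaling-critical Sobolev index of \eqref{eq:mKdV} is $s=-1/2$.

\subsection{Review on the stability analysis}

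\subsubsection*{Periodic waves}
Co-periodic stability of mKdV waves was studied in \cite{Angulo,BJK,LeP}, among other works. For subharmonic perturbations, Deconinck, Kapitula and Nivala \cite{DK,ND} built Lyapunov functionals for the KdV equation from higher conservation laws. Ling and Sun applied this method to the $\cn$ and $\dn$ waves of \eqref{eq:mKdV} \cite{LS1}, and then to the general traveling waves, or two-phase solutions \cite{LS}. The latter paper is the closest to ours. Its Theorems 6 and 7 give orbital stability in $H^2_{per}$, for all multiples of the period in one family of waves and for a finite range of multiples in the other. Cui and Pelinovsky \cite{CP} described the stability spectra of both families. For KdV, Bukieda and de Rijk \cite{BdR} recently treated localized perturbations that are small in $H^2(\R)$. All these nonlinear results require smallness in $H^1$ or in a stronger norm.

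\subsubsection*{Low regularity}
Conservation laws for mKdV in $H^s$ with $s>-1/2$ were found in \cite{KVZ,KT1}. The equation is well-posed in $H^s(\R)$ in this range, while norm inflation occurs below $-1/2$ \cite{HKV}. Forlano \cite{Forlano} proved well-posedness and equicontinuity of orbits in $L^2$ on the line and the circle. On the line, multisolitons are stable in $H^{-1}$ for KdV \cite{KV} and in $H^s$, $s>-1/2$, for NLS and mKdV \cite{KT2}. These spaces are subcritical. We know of no stability theorem for the periodic waves of \eqref{eq:mKdV} at or below the critical regularity.

\subsection{Main results}

Let $u=\phi(x-ct)$ be a nonconstant traveling wave of minimal period $\ell_0$, so that $\phi''+2\phi^3-c\phi=4b$ for a constant $b$. The cubic
\begin{equation}\label{eq:Pi}
\Pi(w)=w\Big[\Big(w-\frac{\phi^2}2+\frac c4\Big)^2+\frac{\phi'^2}4\Big]+(b-w\phi)^2=\prod_{i=1}^3(w-\lambda_i^2),\qquad w=\lambda^2,
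\end{equation}
does not depend on $x$ and is positive for $w>0$. As in \cite{LS}, we assume that its roots are distinct, and there are two cases.
\begin{itemize}
\item[] \textbf{Case 1:} the three roots are real, so $\lambda_1,\lambda_2,\lambda_3\in\ii\R$.
\item[] \textbf{Case 2:} $\lambda_2^2\le0$, while $\lambda_1^2$ and $\lambda_3^2$ are nonreal and conjugate.
\end{itemize}
We call $\phi$ a two-phase solution. We allow $b=0$, which gives the $\dn$ and $\cn$ waves. In Case 2 put
\[
A=|\lambda_1^2-\lambda_2^2|,\qquad 1-2k^2=\frac{\Re(\lambda_1^2-\lambda_2^2)}{A},\qquad
\Upsilon_0=\frac{2E}{K}-1,\qquad w_0=\lambda_2^2+A\Upsilon_0,
\]
where $K$ and $E$ are the complete elliptic integrals of modulus $k\in(0,1)$. When $2E>K$, define
\begin{equation}\label{eq:q0}
q_0=K\int_0^{\Upsilon_0}\frac{(\Upsilon_0-\Upsilon)\,\dd\Upsilon}{\sqrt{\Upsilon\,(\Upsilon^2-2(1-2k^2)\Upsilon+1)}}>0 .
\end{equation}

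Equation \eqref{eq:mKdV} describes a motion of plane curves with curvature $2u$ and unit tangent $\exp(2\ii\int^xu)$ \cite{GP}. We compare two potentials through these tangents.

\begin{define}\label{def:d}
Let $u,v$ be real, $\ell$-periodic and locally integrable. A constant $\mu\in\R$ and a real function $\theta$ form an \emph{admissible pair} for $(u,v)$ if $u-v=\mu+\theta'/2$ and $\ee^{\ii\theta}$ is $\ell$-periodic. The \emph{tangent metric} is
\[
d(u,v)=\min\big\{|\mu|+\|\ee^{\ii\theta}-1\|_{L^2}:\ (\mu,\theta)\text{ is admissible}\big\}.
\]
\end{define}

The triangle inequality follows by adding admissible pairs. One can always take $|\mu|\le\pi/(2\ell)$, so $d$ is bounded. Taking for $\mu$ the mean of $u-v$, and $\theta$ of mean zero, gives
\begin{equation}\label{eq:dH}
d(u,v)\le C_\ell\|u-v\|_{H^{-1}}.
\end{equation}

\begin{theorem}\label{thm:tangent}
Let $\phi$ be a two-phase solution and $\ell=P\ell_0$ with $P\in\Z_+$. Assume either Case 1, or Case 2 with $2E>K$ and $P(\pi-q_0)<\pi$. Then there is $C=C(\phi,P)$ such that every solution satisfies
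\begin{equation}\label{eq:main}
\sup_{t\in\R}\ \min_{\gamma\in\R}\ d\big(u(t),\phi(\cdot+\gamma)\big)\le C\,d\big(u(0),\phi\big).
\end{equation}
In Case 2 with $2E>K$, $P(\pi-q_0)=\pi$ and $w_0>0$, the estimate holds with $C\,d(u(0),\phi)^{1/2}$ on the right.
\end{theorem}

By \eqref{eq:dH}, the right side of \eqref{eq:main} is at most $C\|u(0)-\phi\|_{H^{-1}}$. By approximation, the estimate also holds for the $L^2$ solutions of \cite{Forlano}.

\begin{define}
A set $\cT$ containing $\phi$ is \emph{stable in $H^s_{per}$ at $\phi$} if for each $\eps>0$ there is $\delta>0$ such that every solution with $\|u(0)-\phi\|_{H^s}<\delta$ satisfies $\operatorname{dist}_{H^s}(u(t),\cT)<\eps$ for all $t$. When $\cT$ is the set of translates of $\phi$, we call $\phi$ \emph{orbitally stable}.
\end{define}

\begin{theorem}\label{thm:Sobolev}
Let $\phi$ and $P$ be as in any case of Theorem \ref{thm:tangent}. Then $\phi$ is orbitally stable in $H^s_{per}$ for $-1/2\le s\le0$ and for $s=1,2$. It is not orbitally stable in $H^s_{per}$ for any $s<-1/2$.
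\end{theorem}

Both theorems are cases of a result in arbitrary genus. Write $F^\sharp(\kappa)=JF(-\kappa)J^{-1}$. For $g\ge1$, let $\mathcal X$ be the affine space of real traceless matrix polynomials
\[
\bL=\kappa^{g+1}\sigma_3+\sum_{i=0}^g\bL_i\kappa^i=\mathsf A\sigma_3+\mathsf B\sigma_1+\mathsf CJ,\qquad \bL^\sharp=(-1)^g\bL .
\]
The symmetry means that $\bL_i\in\R J$ if $g-i$ is even, and $\bL_i\in\R\sigma_1+\R\sigma_3$ otherwise.

\begin{define}\label{def:gap}
A smooth real $\ell$-periodic function $\phi$ is a \emph{finite-gap potential of genus $g$} if $\bL_x=[\kappa\sigma_3+\phi J,\bL]$ has an $\ell$-periodic solution $\bL(x)\in\mathcal X$ for which $R(\kappa)=\mathsf A^2+\mathsf B^2-\mathsf C^2$ has simple roots.
\end{define}

Here $\bL^2=R\,\mathbb I$, the even polynomial $R$ is independent of $x$, and necessarily $\bL_g=\phi J$. Let $\Gamma$ be the connected component of $\{\bL\in\mathcal X:\bL^2=R\,\mathbb I\}$ that contains $\bL(0)$. Each point of $\Gamma$, used as initial value for
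\begin{equation}\label{eq:xflow}
\bL_x=[\kappa\sigma_3+\bL_g,\bL],
\end{equation}
defines a potential $\psi$ by $\bL_g(x)=\psi(x)J$. These potentials form the \emph{finite-gap torus} $\cT$ of $\phi$.

The monodromy matrix of $\phi$ over $[x,x+\ell]$ has the form $\Delta(\kappa)\mathbb I+S(\kappa)\bL(x,\kappa)$ with $\Delta$ and $S$ entire (Lemma \ref{lem:torus}). The zeros of $S$ are the double points. We assume:
\begin{itemize}
\item[\textbf{(H)}] Each zero $\kappa_*$ of $S$ either lies on $\ii\R$, or is real and simple with $R(\kappa_*)<0$.
\end{itemize}
Let $m$ be the largest order of a zero of $S$, with the convention that a zero of order two at $\kappa=0$ counts as order one.

\begin{theorem}\label{thm:gap}
Let $\phi$ be a finite-gap potential satisfying \textup{(H)}.
\begin{enumerate}
\item[(a)] There is $C$ such that $\sup_t d(u(t),\cT)\le C\,d(u(0),\phi)^{1/m}$ for every solution.
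\item[(b)] $\cT$ is stable in $H^s_{per}$ at $\phi$ for $-1/2\le s\le0$ and for $s=1,2$.
\item[(c)] $\cT$ is not stable in $H^s_{per}$ at $\phi$ for any $s<-1/2$.
\end{enumerate}
If all roots of $R$ are real, that is, if all branch points $\lambda$ are imaginary, then \textup{(H)} holds with $m=1$ for every multiple of the period.
\end{theorem}

The contributions of this work, and the earlier ideas they use, are as follows.
\begin{itemize}
\item We prove quantitative stability in a supercritical metric. We use the gauge that relates \eqref{eq:Lax} to the Heisenberg ferromagnet \cite{ZT}. In this gauge one contour integral of the discriminant equals $-\frac12\|\ee^{\ii\theta}-1\|_{L^2}^2$ up to a compact quadratic error. The role of double points goes back to \cite{EFM}, and Lyapunov or Morse functions were built from spectral data in \cite{LM,KV}.
\item We prove stability in $H^{-1/2}_{per}$. The equicontinuity scheme is that of \cite{KVZ,Forlano}. We reach the endpoint through the angular form of the Riccati equation, also known as the bicycle equation \cite{BLPT}.
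\item We prove instability below $H^{-1/2}$ by following one tall soliton over a distance of order one. Concentrating solutions were used for norm inflation on the line in \cite{HKV}.
\end{itemize}

\subsection{Outline for this work}
Section \ref{sec:gap} describes the finite-gap torus and the perturbed monodromy. Section \ref{sec:spec} verifies (H) in Cases 1 and 2. Section \ref{sec:tangent} proves stability in the tangent metric, and Section \ref{sec:Sobolev} treats Sobolev spaces.

\section{Finite-gap solutions and their monodromy}\label{sec:gap}

For a real $\ell$-periodic potential $u$, let $\Phi(x,y)$ solve \eqref{eq:Lax} with $\Phi(y,y)=\mathbb I$. Put $\bM_u(x,\kappa)=\Phi(x+\ell,x)$ and $\Delta_u=\frac12\tr\bM_u$. By the Lax representation, $\Delta_u(\kappa)$ is conserved by \eqref{eq:mKdV}. The Hermitian part of $\bU$ is $(\Re\kappa)\sigma_3$, so the operator norm satisfies
\begin{equation}\label{eq:growth}
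\|\Phi(x,y)\|\le\ee^{|\Re\kappa||x-y|}.
\end{equation}

\subsection{The finite-gap torus}
Put $p=\lceil g/2\rceil$ and let $(\cdot)_+$ denote the polynomial part in $\kappa$. Consider the $p$ vector fields on $\mathcal X$ given by
\[
X_j(\bL)=[\bW_j,\bL],\qquad \bW_j=(\kappa^{-j}\bL)_+,\qquad j=g,g-2,\ldots,\quad j\ge1 .
\]
The field $X_g$ is \eqref{eq:xflow}. It is classical (see \cite{BBEIM,GH}) that their flows commute and satisfy $\partial_i\bW_j-\partial_j\bW_i=[\bW_i,\bW_j]$. This identity is the polynomial part of $[\kappa^{-i}\bL,\kappa^{-j}\bL]=0$. We need the following form of the standard theory.

\begin{lemma}\label{lem:torus}
The set $\Gamma$ is a compact manifold. Its tangent space at $\bL$ is spanned by the $X_j(\bL)$, and consists of all real traceless polynomials $\dot\bL$ with
\begin{equation}\label{eq:tan}
\deg\dot\bL\le g,\qquad \dot\bL^\sharp=(-1)^g\dot\bL,\qquad \tr(\bL\dot\bL)=0.
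\end{equation}
Every $\psi\in\cT$ is $\ell$-periodic and has $\int\psi=\int\phi$. Its Lax matrix $\bL_\psi$ satisfies
\begin{equation}\label{eq:M}
\bM_\psi=\Delta\mathbb I+S\bL_\psi,\qquad \Delta^2-1=S^2R,
\end{equation}
where the real entire functions $\Delta,S$ do not depend on $\psi$ or $x$, and $S(-\kappa)=(-1)^gS(\kappa)$.
\end{lemma}

\begin{proof}
On $\ii\R$ the symmetry gives $|R|=|\mathsf A|^2+|\mathsf B|^2+|\mathsf C|^2$, so $\Gamma$ is compact. Since $R$ has simple roots, $\mathsf A,\mathsf B,\mathsf C$ have no common zero. Hence there is a real traceless polynomial $\mathbf Z$ with $\tr(\mathbf Z\bL)=1$.

Let $\dot\bL$ satisfy \eqref{eq:tan}. Traceless $2\times2$ matrices obey $[[X,Y],Z]=2\tr(YZ)X-2\tr(XZ)Y$. Therefore $\dot\bL=[\bW,\bL]$ with $\bW=\frac12[\dot\bL,\mathbf Z]$, and after averaging we may assume $\bW^\sharp=\bW$. The same identity gives
\[
\bW=h\bL+\frac{[\dot\bL,\bL]}{4R}=h\bL+O(\kappa^{-1}),\qquad h=\frac{\tr(\bW\bL)}{2R}.
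\]
Thus $\bW=(h\bL)_+$, where $h$ has the parity of $g$. Expanding $h$ at infinity shows that $\dot\bL$ is a combination of the $X_j(\bL)$.

The kernel of the differential of $\bL\mapsto\det\bL$ therefore has dimension at most $p$. We have $\dim\mathcal X=p+g+1$, and $\det\bL$ has $g+1$ free coefficients, so the differential is onto. Hence $\Gamma$ is a manifold with the stated tangent spaces. Being connected, it is a single orbit of the commuting flows.

By periodicity, $\bM_\phi$ commutes with the traceless matrix $\bL_\phi$, which never vanishes. This gives \eqref{eq:M} for $\phi$, and $\bM^\sharp=\bM$ gives the parity of $S$. The flows commute with \eqref{eq:xflow}, so they preserve periodicity. They conjugate $\bM$ and $\bL$ by the same matrix, so they preserve $\Delta$ and $S$. Finally, $\cos\int\psi=\Delta(0)$ and $\Gamma$ is connected, so $\int\psi$ is constant.
\end{proof}

For smooth potentials one has the standard expansion $\Delta=\cosh\kappa\ell+O(|\kappa|^{-1}\ee^{\ell|\Re\kappa|})$. Let $\rho_j=(j+\frac12)\pi/\ell$. On $|\kappa|=\rho_j$ we have $|\sinh\kappa\ell|\ge c_0\ee^{\ell|\Re\kappa|}$ with $c_0>0$. Hence, for large $j$,
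\begin{equation}\label{eq:Slow}
|S(\kappa)|\ge c_1|\kappa|^{-g-1}\ee^{\ell|\Re\kappa|}\quad\text{on }|\kappa|=\rho_j,\qquad c_1>0.
\end{equation}
By Rouch\'e's theorem, $\Delta^2-1$ has $4j+2$ zeros in $|\kappa|<\rho_j$. Between two consecutive large circles, $S$ thus has two zeros, which are opposite and hence simple. In particular $m<\infty$.

\subsection{The perturbed monodromy}
Let $\psi\in\cT$, and let $(\mu,\theta)$ be admissible for $(u,\psi)$. Put $f=\ee^{\ii\theta}-1$, so that
\begin{equation}\label{eq:Ref}
\Re f=-\tfrac12|f|^2 .
\end{equation}
The substitution $\Phi=\ee^{\theta J/2}\widetilde\Phi$ turns \eqref{eq:Lax} for $u$ into the periodic system
\begin{equation}\label{eq:gauge}
\widetilde\Phi_x=(\kappa\sigma_3+\psi J+\bE)\widetilde\Phi,\qquad
\bE=\kappa\big((\Re f)\sigma_3+(\Im f)\sigma_1\big)+\mu J .
\end{equation}
No derivative of $\theta$ appears in it. Write its monodromy as $\widetilde\bM=\widetilde\Delta\mathbb I+\widetilde\bN$ with $\tr\widetilde\bN=0$. Then $\widetilde\bM^\sharp=\widetilde\bM$ and
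\begin{equation}\label{eq:N2}
\widetilde\bN^2=(\widetilde\Delta^2-1)\mathbb I,\qquad \widetilde\Delta=(-1)^a\Delta_u,
\end{equation}
where the integer $a$ is defined by $\int(u-\psi)=\mu\ell+\pi a$.

Let $\Phi$ now be the transition matrix of $\psi$. Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
\begin{split}
\widetilde\bM(x)&=\bM_\psi(x)+\int_x^{x+\ell}\Phi(x+\ell,y)\bE(y)\Phi(y,x)\,\dd y+\mathcal R,\\
\mathcal R&=\int_x^{x+\ell}\Phi(x+\ell,y)\bE(y)\big(\widetilde\Phi-\Phi\big)(y,x)\,\dd y.
\end{split}
\end{equation}
Both $\Phi$ and $\widetilde\Phi$ obey \eqref{eq:growth}. So, uniformly for bounded $\kappa$ and $\psi\in\cT$, we have $\widetilde\Phi-\Phi=O(\|\bE\|_{L^1})$ and $\mathcal R=O(\|\bE\|_{L^1}^2)$. Taking the trace at $x=0$ and using \eqref{eq:M}, we get
\begin{equation}\label{eq:trace}
\widetilde\Delta-\Delta=S\int\big(\kappa\mathsf A\,\Re f+\kappa\mathsf B\,\Im f-\mu\mathsf C\big)\dd x+\tfrac12\tr\mathcal R.
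\end{equation}

Fix a circle $|\kappa|=\rho$ on which $S\ne0$, and define
\[
\Lambda[F]=\frac1{2\pi\ii}\oint_{|\kappa|=\rho}\frac{F(\kappa)}{\kappa^{g+3}S(\kappa)}\,\dd\kappa .
\]
The polynomial $\kappa\mathsf A$ is monic of degree $g+2$, while $\kappa\mathsf B$ and $\mathsf C$ have lower degree. Hence \eqref{eq:Ref} and \eqref{eq:trace} give the identity on which the stability proof rests:
\begin{equation}\label{eq:key}
\Lambda[\widetilde\Delta-\Delta]=-\tfrac12\|f\|_{L^2}^2+\tfrac12\Lambda[\tr\mathcal R].
\end{equation}

\section{The spectral analysis of two-phase solutions}\label{sec:spec}

We verify (H) by counting. Put $w=\lambda^2=-\kappa^2$ and
\[
\widehat\bL=\kappa^{2p-g}\bL,\qquad \widehat S=\kappa^{g-2p}S,\qquad \Pi=\det\widehat\bL .
\]
Then $\widehat S$ is entire in $w$, and $\Pi$ is a monic polynomial in $w$ of degree $2p+1$ with simple roots. Since $1-\Delta^2=\widehat S^2\Pi$, the count after \eqref{eq:Slow} shows that, for large $j$,
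\begin{equation}\label{eq:count}
\widehat S\text{ has exactly }j-p\text{ zeros in }|w|<\rho_j^2 .
\end{equation}
Differentiating the monodromy gives $\partial_\kappa\Delta=S\int\mathsf A\,\dd x$. The mean of $\kappa^{2p-g}\mathsf A$ equals $(-1)^p\kappa D(w)$, where $D$ is real and monic of degree $p$. Thus $\partial_w\Delta=\pm\frac\ell2\widehat SD$. Let $w_*$ be the smallest real root of $\Pi$. Taking the logarithmic derivative of $\Delta+\ii\widehat S\sqrt\Pi$, we find
\begin{equation}\label{eq:q}
\Delta=\pm\cos q,\qquad \widehat S^2\Pi=\sin^2q,\qquad q(w)=\frac\ell2\int_{w_*}^w\frac{D\,\dd w}{\sqrt\Pi}.
\end{equation}

Call the components of $\{w\in\R:\Pi(w)>0\}$ the \emph{bands}. Suppose that
\begin{equation}\label{eq:simple}
\text{all zeros of $\widehat S$ are simple in $w$ and lie in the bands.}
\end{equation}
Zeros with $w>0$ then give simple zeros of $S$ on $\ii\R$. Zeros with $w<0$ give simple real zeros of $S$ at which $R<0$. At $\kappa=0$, the function $S$ vanishes to order zero or two if $g$ is even, and to order one if $g$ is odd, because then $\Pi(0)=0$. So \eqref{eq:simple} implies (H) with $m=1$.

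For a two-phase solution, direct substitution shows that we may take
\[
\widehat\bL=\kappa\Big(\kappa^2+\frac{\phi^2}2-\frac c4\Big)\sigma_3+\frac{\kappa\phi'}2\sigma_1+(\kappa^2\phi+b)J,
\]
with $g=2$ if $b\neq0$ and $g=1$ if $b=0$. Its determinant is \eqref{eq:Pi}. Here $p=1$, so $\cT$ is the set of translates of $\phi$.

\subsection{The spectral analysis for Case 1}

\begin{prop}\label{prop:1}
In any genus, if all roots of $R$ are real, then \textup{(H)} holds with $m=1$.
\end{prop}

\begin{proof}
All roots of $\Pi$ are real, so there are $p+1$ bands separated by $p$ bounded gaps. Define $q$ in the closed upper half-plane, with $\sqrt\Pi>0$ for large positive $w$. Its increments are real along the bands and imaginary along the rest of the real axis. By \eqref{eq:q}, $q\in\pi\Z$ at each root of $\Pi$. Hence $q$ is real on the bands and takes equal values at the two ends of each gap.

At infinity $q=\ell\sqrt w+C+o(1)$. The constant $C$ is real, and it is also imaginary because $q\in\ii\R$ on $(-\infty,w_*)$. So $C=0$. Along the bands from $w_*$ to $\rho_j^2$, the function $q$ therefore takes all the values $\pi,2\pi,\dots,j\pi$. At most $p$ of these values are taken at the ends of gaps. The others give at least $j-p$ distinct zeros of $\widehat S$ in the bands. By \eqref{eq:count}, this proves \eqref{eq:simple}.
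\end{proof}

\subsection{The spectral analysis for Case 2}

\begin{prop}\label{prop:2}
In Case 2, let $2E>K$ and $\ell=P\ell_0$. If $P(\pi-q_0)<\pi$, then \textup{(H)} holds with $m=1$. If $P(\pi-q_0)=\pi$ and $w_0>0$, then \textup{(H)} holds with $m=2$.
\end{prop}

\begin{proof}
For any modulus $k$, the function $\mathsf y_k(\nu)=(1-\cn\nu)/(1+\cn\nu)$ satisfies
\begin{equation}\label{eq:y}
(\mathsf y_k')^2=\mathsf y_k\big(\mathsf y_k^2+2(1-2k^2)\mathsf y_k+1\big),\qquad
\int_0^\nu\mathsf y_k=\nu-2\int_0^\nu\dn^2+\frac{2\sn\nu\dn\nu}{1+\cn\nu}.
\end{equation}
Let $\zeta=\phi^2/2-c/4+\ii\phi'/2$. The profile equation gives $\zeta'=2\ii(b-\zeta\phi)$, so $\zeta$ and $\phi$ have the same minimal period. By \eqref{eq:Pi}, $\zeta'^2=-4\Pi(\zeta)$. Hence $\zeta(x)=\lambda_2^2-A\,\mathsf y_k(2\sqrt A(x+x_0))$ for some complex $x_0$. It follows from \eqref{eq:y} that $\ell_0=2K/\sqrt A$ and that $\zeta$ has mean $w_0$. Thus $D(w)=w-w_0$, in agreement with \cite[Section 3.2]{LS}.

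The only band is $(\lambda_2^2,\infty)$. With $w=\lambda_2^2+A\Upsilon$, formula \eqref{eq:q} reads
\[
q=PK\int_0^\Upsilon\frac{(\Upsilon-\Upsilon_0)\,\dd\Upsilon}{\sqrt{\Upsilon(\Upsilon^2-2(1-2k^2)\Upsilon+1)}}.
\]
So $q$ decreases from $0$ to $-Pq_0$ on $[\lambda_2^2,w_0]$ and increases afterwards. Substitute $\Upsilon=\mathsf y_{k'}(\nu)$ with $k'=\sqrt{1-k^2}$ and $0\le\nu<2K'$. Then $q=PK\int_0^\nu(\mathsf y_{k'}-\Upsilon_0)$. By \eqref{eq:y} and Legendre's relation $EK'+E'K-KK'=\pi/2$,
\[
q=\ell\sqrt w-2\pi P+o(1),\qquad w\to+\infty .
\]

Suppose $Pq_0>(P-1)\pi$. While decreasing, $q$ takes the $P-1$ values $-\pi,\dots,-(P-1)\pi$. While increasing up to $w=\rho_j^2$, it takes the $j-P$ values $-(P-1)\pi,\dots,(j-2P)\pi$. These give $j-1$ distinct zeros of $\widehat S$ in the band, and \eqref{eq:count} yields \eqref{eq:simple}.

If $Pq_0=(P-1)\pi$, two of these zeros merge into a double zero at $w_0$, and the count is unchanged. For $w_0>0$ this gives double zeros of $S$ on $\ii\R\setminus\{0\}$.
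\end{proof}

\begin{remark}
Apart from boundary cases, this is the whole range of spectral stability. Indeed, if $2E>K$ and $P(\pi-q_0)>\pi$, or if $2E<K$, the same count leaves zeros of $\widehat S$ that are neither in the band nor roots of $\Pi$. There the squared eigenfunctions are $\ell$-periodic, and their eigenvalues $\pm8\ii\sqrt\Pi$ are not imaginary by the proof of \cite[Theorem 4]{LS}.

For $2E<K$ the number of such zeros is odd, so one of them is real and gives a real eigenvalue, even when $P=1$. This is the known co-periodic instability \cite{BJK,CP}. The range in \cite[Theorem 5]{LS} is stated differently; it is computed there with the period $K/\sqrt A=\ell_0/2$. For this reason we have derived the range directly. We make no claim when $2E=K$, or when $P(\pi-q_0)=\pi$ and $w_0\le0$.
\end{remark}

\section{The orbital stability in the tangent metric}\label{sec:tangent}

\subsection{The linearized problem}
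For $\psi\in\cT$ and a real $\ell$-periodic $\eta\in L^2$, put
\begin{equation}\label{eq:Mdot}
\dot\bM(x,\kappa)=\kappa\int_x^{x+\ell}\Phi(x+\ell,y)\,\eta(y)\sigma_1\,\Phi(y,x)\,\dd y .
\end{equation}
This matrix is entire in $\kappa$ and real for real $\kappa$. It satisfies $\dot\bM^\sharp=\dot\bM$ and $\tr(\bM_\psi^{-1}\dot\bM)=0$. Write $\bL=\bL_\psi$. Since $\bM_\psi^{-1}=\Delta\mathbb I-S\bL$,
\begin{equation}\label{eq:orth}
\tr\dot\bM\equiv0\quad\Longrightarrow\quad\tr(\bL\dot\bM)\equiv0 .
\end{equation}

\begin{lemma}\label{lem:kernel}
Suppose that $\tr\dot\bM\equiv0$ and that $\dot\bM(x,\cdot)/S$ is entire for every $x$. Then there is a constant linear combination $X$ of the $X_j$ such that $\eta'=2\partial_\tau\psi^\tau|_{\tau=0}$, where $\psi^\tau\in\cT$ is the image of $\psi$ under the flow of $X$.
\end{lemma}

\begin{proof}
Let $\bY=\dot\bM/S$. By \eqref{eq:growth}, $\|\dot\bM\|\le|\kappa|\|\eta\|_{L^1}\ee^{\ell|\Re\kappa|}$. By \eqref{eq:Slow} and Liouville's theorem, $\bY=\sum\bY_i(x)\kappa^i$ is a polynomial of degree at most $g+2$. Its coefficients are real, traceless and absolutely continuous, and $\bY^\sharp=(-1)^g\bY$. Differentiating \eqref{eq:Mdot} gives
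\[
\bY_x=[\bU,\bY]+\kappa\eta[\sigma_1,\bL],\qquad \bU=\kappa\sigma_3+\psi J .
\]
The coefficient of $\kappa^{g+3}$ gives $[\sigma_3,\bY_{g+2}]=0$. Since $\bY_{g+2}\in\R J$, it vanishes. The coefficient of $\kappa^{g+2}$ then shows that $\bY_{g+1}-\eta\sigma_1$ is a multiple of $\sigma_3$, and this multiple is zero by \eqref{eq:orth}. In particular $\eta$ is absolutely continuous.

Set $\dot\bL=\bY+\frac\eta2[J,\bL]$. Since $[J,\sigma_3]=-2\sigma_1$, this polynomial satisfies \eqref{eq:tan}. Using $[J,\bU]=-2\kappa\sigma_1$ and the Jacobi identity, we find
\[
\dot\bL_x=[\bU,\dot\bL]+\tfrac12\eta'[J,\bL].
\]
The coefficient of $\kappa^{g+1}$ gives $\dot\bL_g=\frac12\eta'J$. So $\dot\bL$ solves the variational equation of \eqref{eq:xflow}. By Lemma \ref{lem:torus}, $\dot\bL(0)=X(\bL(0))$ for some combination $X$. Uniqueness for the variational equation completes the proof.
\end{proof}

\subsection{The nonlinear estimate}

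\begin{proof}[Proof of Theorem \ref{thm:gap}\textup{(a)}]
\textbf{Step 1: a sequence violating the estimate.}
Suppose that no constant works. Then there are solutions $u_n$ and numbers $\delta_n>0$ with
\[
d(u_n(0),\phi)\le\delta_n,\qquad \sup_td(u_n(t),\cT)>n^2\delta_n^{1/m}.
\]
Put $\eps_n=n\delta_n^{1/m}$. Since $d$ is bounded, $\eps_n\to0$. For large $n$ we also have $\delta_n\le\delta_n^{1/m}=o(\eps_n)$. By continuity in $t$ and compactness of $\Gamma$, there are $t_n$ and $\psi_n\in\cT$ with
\[
d(u_n(t_n),\cT)=d(u_n(t_n),\psi_n)=\eps_n .
\]
Along a subsequence, the Lax matrices of $\psi_n$ converge to that of some $\psi\in\cT$.

Choose a minimizing admissible pair $(\mu_n,\theta_n)$ for $(u_n(t_n),\psi_n)$, and denote the objects attached to \eqref{eq:gauge} by $f_n$, $\widetilde\bN_n$, and so on. Do the same for $(u_n(0),\phi)$, with a superscript $0$. We have $\int(u_n(t_n)-\psi_n)=\int(u_n(0)-\phi)$, and both $\mu_n$ and $\mu_n^0$ tend to zero. So, for large $n$, the integers $a$ in \eqref{eq:N2} agree, and
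\begin{equation}\label{eq:cons}
\mu_n=\mu_n^0=O(\delta_n),\qquad \widetilde\Delta_n=\widetilde\Delta_n^0,\qquad \widetilde\bN_n^2=(\widetilde\bN_n^0)^2 .
\end{equation}
Locally uniformly in $\kappa$,
\begin{equation}\label{eq:init}
\widetilde\Delta_n^0=\Delta+O(\delta_n),\qquad \widetilde\bN_n^0=S\bL_\phi+O(\delta_n).
\end{equation}

Since $\|f_n\|_{L^2}/\eps_n\to1$, we may assume that $f_n/\eps_n$ converges weakly in $L^2$. By \eqref{eq:Ref} its real part tends to zero in $L^1$, so the limit is $\ii\eta$ with $\eta$ real. Let $\dot\bM$ be given by \eqref{eq:Mdot}. By \eqref{eq:Duhamel}, $(\widetilde\bM_n-\bM_{\psi_n})/\eps_n\to\dot\bM$ locally uniformly in $\kappa$. With \eqref{eq:cons} and \eqref{eq:init}, this gives
\begin{equation}\label{eq:lim}
\tr\dot\bM\equiv0,\qquad (\widetilde\bN_n-S\bL_{\psi_n})/\eps_n\to\dot\bM .
\end{equation}

\textbf{Step 2: $\dot\bM/S$ is entire.}
Fix $x$ and a zero $\kappa_*$ of $S$ of order $r$. By (H) and the definition of $m$, one of three cases applies.

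(i) \emph{$\kappa_*\in\ii\R$ and $r\le m$.} For $\kappa\in\ii\R$ the monodromy of \eqref{eq:gauge} lies in $SU(2)$, so $\|\widetilde\bN\|^2=1-\widetilde\Delta^2$. Hence, for imaginary $\kappa$ near $\kappa_*$,
\[
\|\widetilde\bN_n\|=\|\widetilde\bN_n^0\|\le C(|\kappa-\kappa_*|^r+\delta_n).
\]
The functions $\widetilde\bN_n$ are analytic and uniformly bounded near $\kappa_*$. So their Taylor polynomials of degree $r-1$ are $O(\delta_n)$ on the imaginary segment $|\kappa-\kappa_*|\le\delta_n^{1/r}$. After rescaling this segment, equivalence of norms shows that the Taylor coefficient of order $i<r$ is $O(\delta_n^{1-i/r})$. This is $O(\delta_n^{1/m})=o(\eps_n)$. By \eqref{eq:lim}, $\dot\bM$ vanishes to order $r$ at $\kappa_*$.

(ii) \emph{$\kappa_*\in\R$, $r=1$ and $R(\kappa_*)<0$.} At $\kappa_*$ we have $\widetilde\bN_n^2=(\widetilde\bN_n^0)^2=O(\delta_n^2)$, so $\dot\bM(\kappa_*)^2=0$. On real traceless matrices the form $\frac12\tr X^2$ has signature $(2,1)$. It is negative at $\bL_\psi(\kappa_*)$, and hence positive definite on the orthogonal complement of this matrix. By \eqref{eq:orth}, $\dot\bM(\kappa_*)$ lies in that complement. So $\dot\bM(\kappa_*)=0$.

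(iii) \emph{$\kappa_*=0$ and $r=2$.} Then $g$ is even. At $\kappa=0$ every matrix in $\Gamma$ equals the same multiple $\bL_0$ of $J$, because its square is $R(0)\mathbb I$ and $\Gamma$ is connected. Write $\widetilde\bN_n=N_0+\kappa N_1+\kappa^2N_2+\cdots$, and similarly for $\widetilde\bN_n^0$. Since $\sin\int\phi=0$,
\[
N_0=N_0^0=\sin\Big(\int\phi+\mu_n\ell\Big)J=O(\delta_n).
\]
Moreover $N_1^0=O(\delta_n)$, and both $N_2$ and $N_2^0$ equal $\frac12S''(0)\bL_0+O(\eps_n)$. The coefficient of $\kappa^2$ in the last identity of \eqref{eq:cons} gives
\[
N_1^2=(N_1^0)^2+\tr\big(N_0(N_2^0-N_2)\big)\mathbb I=o(\eps_n^2).
\]
Since $N_1\in\R\sigma_1+\R\sigma_3$, it follows that $N_1=o(\eps_n)$. So $\dot\bM=O(\kappa^2)$.

\textbf{Step 3: $\eta=0$.}
Let $X$ be given by Lemma \ref{lem:kernel}, and let $\psi_n^\tau\in\cT$ be the image of $\psi_n$ under its flow. By smooth dependence on initial data and equality of the means,
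\[
2(\psi_n^{\eps_n}-\psi_n)=\omega_n',\qquad \omega_n\text{ periodic},\qquad \omega_n=\eps_n(\eta+o(1))\text{ uniformly}.
\]
The pair $(\mu_n,\theta_n-\omega_n)$ is admissible for $(u_n(t_n),\psi_n^{\eps_n})$. As $\psi_n$ is a nearest point of $\cT$,
\[
\|f_n\|_{L^2}\le\|\ee^{\ii\theta_n}-\ee^{\ii\omega_n}\|_{L^2}=\|f_n-\ii\eps_n\eta\|_{L^2}+o(\eps_n).
\]
Divide by $\eps_n$, square, and use the weak convergence. The result is $1\le1-\|\eta\|_{L^2}^2$, so $\eta=0$.

\textbf{Step 4: the contradiction.}
Now $\bE_n/\eps_n\rightharpoonup0$ in $L^2$. The transition matrices $\Phi_n$ of $\psi_n$ converge uniformly, and
\[
(\widetilde\Phi_n-\Phi_n)(y,0)=\int_0^y\Phi_n(y,z)\bE_n(z)\Phi_n(z,0)\,\dd z+O(\eps_n^2).
\]
After division by $\eps_n$, these integrals are equicontinuous in $(y,\kappa)$ and tend to zero pointwise. So $\widetilde\Phi_n-\Phi_n=o(\eps_n)$ uniformly for $0\le y\le\ell$ and $|\kappa|=\rho$, and hence $\mathcal R_n=o(\eps_n^2)$. Applying \eqref{eq:key} at the times $t_n$ and $0$, we obtain
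\[
-\tfrac12\eps_n^2+o(\eps_n^2)=\Lambda[\widetilde\Delta_n-\Delta]=\Lambda[\widetilde\Delta_n^0-\Delta]=O(\delta_n^2).
\]
This contradicts $\delta_n=o(\eps_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tangent}]
Combine Theorem \ref{thm:gap}(a) with Propositions \ref{prop:1} and \ref{prop:2}.
\end{proof}

\section{The orbital stability in Sobolev spaces}\label{sec:Sobolev}

\subsection{The stability analysis for $s\ge-1/2$}
For $\kappa\ge1$ put $\|u\|_{s,\kappa}=\|(4\kappa^2-\partial_x^2)^{s/2}u\|_{L^2}$.

\begin{lemma}\label{lem:Riccati}
There is $r_0=r_0(\ell)>0$ with the following property. If $u$ is smooth, real and $\ell$-periodic, $\kappa\ge1$ and $\|u\|_{-1/2,\kappa}\le r_0$, then $\Delta_u(\kappa)>1$ and
\[
\|u\|_{-1,\kappa}^2\le\ell-\kappa^{-1}\operatorname{arccosh}\Delta_u(\kappa)\le3\|u\|_{-1,\kappa}^2 .
\]
\end{lemma}

\begin{proof}
Put $r=\|u\|_{-1/2,\kappa}$. We seek a periodic solution of $\chi'=2u-2\kappa\sin\chi$, that is,
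\begin{equation}\label{eq:fix}
\chi=(\partial_x+2\kappa)^{-1}\big[2u+2\kappa(\chi-\sin\chi)\big].
\end{equation}
The embedding $H^{1/3}\subset L^6$ and interpolation give
\begin{equation}\label{eq:GN}
\|\chi\|_{L^6}^3\le C\|\chi\|_{L^2}\|\chi\|_{1/2,\kappa}^2\le C\kappa^{-1/2}\|\chi\|_{1/2,\kappa}^3 .
\end{equation}
We also have
\[
\|(\partial_x+2\kappa)^{-1}u\|_{1/2,\kappa}=r,\qquad
\|2\kappa(\partial_x+2\kappa)^{-1}F\|_{1/2,\kappa}\le(2\kappa)^{1/2}\|F\|_{L^2}.
\]
The derivative of $\chi-\sin\chi$ lies between $0$ and $\chi^2/2$. By H\"older's inequality and \eqref{eq:GN}, the right side of \eqref{eq:fix} has Lipschitz constant $O(r^2)$ on the ball $\|\chi\|_{1/2,\kappa}\le4r$, uniformly in $\kappa$. For small $r_0$ it has a real fixed point in this ball, which is smooth by the equation.

By \eqref{eq:GN},
\[
\|\chi-\sin\chi\|_{L^2}\le Cr^2\|\chi\|_{L^2},\qquad \int\chi^4\le\|\chi\|_{L^2}\|\chi\|_{L^6}^3\le Cr^2\|\chi\|_{L^2}^2 .
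\]
With \eqref{eq:fix}, these give
\[
\int(1-\cos\chi)=\tfrac12\|\chi\|_{L^2}^2\big(1+O(r^2)\big)=2\|u\|_{-1,\kappa}^2\big(1+O(r^2)\big).
\]
In particular $\int\cos\chi>0$ for small $r_0$. Finally, direct substitution shows that
\[
\exp\Big(\kappa\int_0^x\cos\chi\Big)\begin{bmatrix}\cos(\chi/2)\\-\sin(\chi/2)\end{bmatrix}
\]
solves \eqref{eq:Lax}. Hence $\Delta_u(\kappa)=\cosh(\kappa\int\cos\chi)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}\textup{(b)}]
For $-1<s<0$ and $\kappa_0\ge1$, comparison of Fourier multipliers gives
\begin{equation}\label{eq:integrate}
\int_{\kappa_0}^\infty\kappa^{2s+1}\|u\|_{-1,\kappa}^2\,\dd\kappa\simeq_s\|u\|_{s,\kappa_0}^2 .
\end{equation}
Let $u$ be a solution. As long as $\|u(t)\|_{-1/2,\kappa_0}\le r_0$, Lemma \ref{lem:Riccati} and conservation of $\Delta_u$ give $\|u(t)\|_{-1,\kappa}^2\le3\|u(0)\|_{-1,\kappa}^2$ for all $\kappa\ge\kappa_0$. By \eqref{eq:integrate},
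\begin{equation}\label{eq:apriori}
\|u(t)\|_{s,\kappa_0}\le C_s\|u(0)\|_{s,\kappa_0},\qquad -\tfrac12\le s<0,
\end{equation}
with $C_s\ge1$. By continuity in $t$, \eqref{eq:apriori} holds for all time once $\|u(0)\|_{-1/2,\kappa_0}\le r_0/(2C_{-1/2})$.

Let $u_n(0)\to\phi$ in $H^s$ and let $t_n$ be arbitrary. It suffices to find a subsequence of $v_n=u_n(t_n)$ that converges in $H^s$ to a point of $\cT$. By part (a) and \eqref{eq:dH}, we may assume $d(v_n,\psi)\to0$ for some $\psi\in\cT$.

First let $-1/2\le s<0$. The initial data form a precompact set, so $\sup_n\|u_n(0)\|_{s,\kappa_0}\to0$ as $\kappa_0\to\infty$. By \eqref{eq:apriori} the same holds for $v_n$. Hence a subsequence converges in $H^s$ to some $v$.

The mean of $v_n-\psi$ tends to zero, so for large $n$ the minimizing $\theta_n$ is periodic. After subtracting their means, the $\theta_n$ converge in $H^{1/2}$ to a function $\Theta$ with $\Theta'=2(v-\psi)$, and $\ee^{\ii\Theta}$ is constant. The differences of $\Theta$ thus lie in $2\pi\Z$. Since $\Theta\in H^{1/2}$,
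\[
\|\Theta(\cdot+y)-\Theta\|_{L^1}\le\frac1{2\pi}\|\Theta(\cdot+y)-\Theta\|_{L^2}^2=o(|y|),\qquad y\to0 .
\]
Therefore $\Theta'=0$, and $v=\psi$.

Now let $s=0,1,2$. The quantities \eqref{eq:H} bound $v_n$ in $H^s$, and the previous case gives $v_n\rightharpoonup\psi$ in $H^s$. These quantities are coefficients in the large-$\kappa$ expansion of $\log\Delta$, so they are constant on $\cT$. Their lower-order terms are weakly continuous on $H^s$. Hence $\|\partial_x^sv_n\|_{L^2}\to\|\partial_x^s\psi\|_{L^2}$, and the convergence is strong.
\end{proof}

\subsection{The instability analysis for $s<-1/2$}
Let $Q=\sech$. We use the following case of the theorem of Cazenave and Lions \cite{CL}. The infimum of $\int_\R(F'^2-F^4)$ over real $F\in H^1(\R)$ with $\int_\R F^2=2$ equals $-2/3$. Every minimizing sequence has a subsequence that converges in $H^1(\R)$, after translations, to $Q$ or $-Q$.

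\begin{proof}[Proof of Theorem \ref{thm:gap}\textup{(c)}]
Fix $\xi\in(2\pi/\ell)\Z_+$ so large that $|\int\psi\ee^{\ii\xi x}|\le1$ for all $\psi\in\cT$. The periodic Dirac mass $\boldsymbol\delta$ at the origin belongs to $H^s$. Given $\delta>0$, choose a smooth real $v$ with $\|v+\pi\boldsymbol\delta-\phi\|_{H^s}<\delta/2$. Let $u=u_N$ be the solution with
\[
u(x,0)=v(x)+\sum_{j\in\Z}NQ\big(N(x-j\ell)\big).
\]
The Fourier coefficients of the sum are bounded and converge to those of $\pi\boldsymbol\delta$. So $\|u(0)-\phi\|_{H^s}<\delta$ for large $N$. Below, $v$ is fixed and $o(1)$ refers to $N\to\infty$, uniformly in $t$.

Put $F(X)=N^{-1}u(X/N,t)$, on the circle of length $N\ell$. By \eqref{eq:H},
\[
\int F^2=2+o(1),\qquad \int(F'^2-F^4)=-\tfrac23+o(1).
\]
The Gagliardo--Nirenberg inequality bounds $F$ in $H^1$, so its $H^1$ norm is $O(N^{-1/2})$ on some unit interval. Cutting the circle there with a cutoff gives a function on $\R$ and changes both integrals by $o(1)$. For any choice of times, these functions form a minimizing sequence once their masses are normalized. Hence $F$ is within $o(1)$ in $H^1$ of a translate of $\pm Q$. The sign is $+$ at all times, because $\int F^3=\pm\pi/2+o(1)$ is continuous in $t$.

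Let $Nx_N(t)$ be the center of that translate. Then each of
\[
Z(t):=\frac1{2N}\int u^2\ee^{\ii\xi x},\qquad \frac2{\pi N^2}\int u^3\ee^{\ii\xi x},\qquad \frac3{2N^3}\int(u^4-u_x^2)\ee^{\ii\xi x}
\]
equals $\ee^{\ii\xi x_N(t)}+o(1)$. Put $G(t)=\int u\,\ee^{\ii\xi x}$, which is $O(N^{1/2})$. The local conservation laws
\[
u_t=-(u_{xx}+2u^3)_x,\qquad (u^2)_t=-\big((u^2)_{xx}+3u^4-3u_x^2\big)_x
\]
give
\[
Z'=\ii\xi N^2\big(Z+o(1)\big),\qquad G'=\ii\pi\xi N^2\big(Z+o(1)\big),\qquad Z(0)=1+o(1).
\]
At $t_N=\pi/(\xi N^2)$ we therefore have $Z(t_N)=-1+o(1)$ and $G(t_N)=G(0)-2\pi+o(1)$.

If $\delta$ is small, then $|G(0)|\le2$, so $|G(t_N)|\ge4$ for large $N$. Thus
\[
\operatorname{dist}_{H^s}(u(t_N),\cT)\ge3/\|\ee^{\ii\xi x}\|_{H^{-s}},
\]
and this bound does not depend on $\delta$.
\end{proof}

The last assertion of Theorem \ref{thm:gap} is Proposition \ref{prop:1}.

\begin{proof}[Proof of Theorem \ref{thm:Sobolev}]
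Combine Theorem \ref{thm:gap}(b) and (c) with Propositions \ref{prop:1} and \ref{prop:2}.
\end{proof}

\begin{remark}
For $-1\le s<-1/2$, the solutions just constructed stay close to $\cT$ in the tangent metric, by Theorem \ref{thm:gap}(a). The tall soliton is a small loop of the curve, across which $\theta$ changes by $2\pi$. Sobolev norms of $u$ record the position of this loop, whereas $\ee^{\ii\theta}$ changes only on a short interval.
\end{remark}

\end{document}
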